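\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lattice points in open convex cones]{An exchange property of lattice points in open convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Looijenga's theorem that the lattice points of an open
nondegenerate convex cone have a locally rationally polyhedral convex hull. It rests
on a single lemma, which trades a pair of lattice points of the cone for another
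pair with the same sum. That lemma also shows in a few lines that the
Chv\'atal--Gomory closure of a compact convex set is a rational polytope.
\end{abstract}

\maketitle

\section*{Introduction}
Take an open convex cone that contains no line, and form the convex hull of the
lattice points in it. However curved or irrational the boundary of the cone may be,
this hull cannot be told apart from a rational polyhedron in any bounded region.
This is Theorem 2.2 of Looijenga's paper \cite{looij}, restated below as Theorem
\ref{thm:main}. He derives from it the Siegel property and a construction of
polyhedral fundamental domains, and these have become standard tools in work on the
Morrison--Kawamata cone conjecture (see for instance \cite{glsw}, \cite{lizhao}).

The only earlier proof I know of is the original one. After five preparatory lemmas, it
proceeds by an induction in six steps, in which the cone is projected along the
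rational hull of the asymptotic space of each unbounded face. (The related work of Dey
and Mor\'an \cite{deymoran} concerns lattice points in \emph{closed} convex sets.)
The proof given here involves no faces, recession cones or projections. We show that if $p$
is a lattice point of the cone, then for all but finitely many other such points
$s$, the sum $p+s$ can be rewritten as $a+b$, where $a$ and $b$ are
lattice points of the cone with $|a|^2+|b|^2<|s|^2$. A convex combination which
represents a given point with least mean square length then cannot involve both $p$ and $s$,
and the theorem follows.

Some of the ingredients are borrowed. Looijenga already finds lattice points
by passing to a torus, where he uses the density of an irrational ray. We use
instead the closed loop through the lattice point $s$ itself, and treat it by Weyl's
method \cite{weyl} of integrating a trigonometric polynomial. The underlying
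finiteness phenomenon is akin to a theorem of Lawrence \cite{lawrence}, which we do
not need: among the closed subgroups of a torus that miss a given open set, only
finitely many are maximal. Minimizing the mean square length is the familiar
device behind the Delaunay decomposition.

Section \ref{section:exchange} contains the whole proof. Beyond linear algebra it uses
three textbook facts: a continuous real function on a compact torus is a uniform limit
of real trigonometric polynomials (Weierstrass); a point outside the convex hull of a
compact set can be strictly separated from that set by a hyperplane; and the convex
hull of finitely many rational points is a rational polyhedron (Minkowski--Weyl).
Section \ref{section:cg} records a by-product in integer programming.
\\

\emph{Notation.} Throughout, $V$ is a real vector space of finite dimension with a
Euclidean norm $|\cdot|$, and $L$ is a lattice in $V$, that is, a discrete subgroup which
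spans $V$. Rationality refers to $L\otimes\QQ$. As in \cite{looij}, we write $[Z]$
for the convex hull of $Z\subset V$.

\section{The Exchange Property}\label{section:exchange}

Our terminology is that of \cite{looij}.

\begin{definition}
A \emph{convex cone} in $V$ is a nonempty subset that is stable under addition and under
multiplication by positive scalars; it is \emph{nondegenerate} if no affine line lies
in it. A \emph{(rational) polyhedron} is an intersection of finitely many closed
(rational) affine half spaces. A subset of $V$ is \emph{locally (rationally) polyhedral} if it
meets each bounded (rational) polyhedron in a (rational) polyhedron.
\end{definition}

\begin{theorem}[Looijenga]\label{thm:main}
Let $C\subset V$ be an open nondegenerate convex cone. Then for every bounded
$B\subset V$ there is a finite set $E\subset C\cap L$ such that
\[
[C\cap L]\cap B=[E]\cap B.
\]
Consequently $[C\cap L]$ is locally polyhedral, locally rationally polyhedral, and
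closed in $V$.
\end{theorem}

We deduce this from the following lemma, in which $C$ is allowed to be degenerate.

\begin{lemma}[Exchange property]\label{lemma:exchange}
Let $C\subset V$ be an open convex cone and $p\in C\cap L$. Denote by $E_p$ the set of
$s\in C\cap L$ for which there are no $a,b\in C\cap L$ with
\begin{equation}\label{eq:exchange}
a+b=p+s\quad\text{and}\quad |a|^2+|b|^2<|s|^2.
\end{equation}
Then $E_p$ is finite.
\end{lemma}

\begin{proof}
Suppose that $E_p$ is infinite. Among the linear subspaces of $V$ that contain
infinitely many points of $E_p$, choose one of least dimension and call it $W$. By
minimality $W$ is spanned by $W\cap E_p$, so that $M:=W\cap L$ is a lattice in $W$.
The set
\[
U:=\{u\in W : u\in C,\ p-u\in C,\ |u|<1\}
\]
is open in $W$. It is nonempty, since it contains the sufficiently small positive
multiples of any point of $W\cap E_p$.

Choose a continuous function $g:W/M\to [0,1]$ that vanishes outside the image of $U$ and has
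mean value $\mu>0$. Approximate $g-\mu/2$ uniformly within $\mu/4$ by a real
trigonometric polynomial
\[
f(x)=c+\sum_{\xi\in\Xi}c_\xi\, e^{2\pi i\xi(x)}\qquad (x\in W).
\]
Here $\Xi$ is a finite set of nonzero linear forms on $W$ that are integral on $M$, and $c$
is the mean value of $f$, so that $c\ge\mu/4>0$. Since $f<g$, we have $f<1$ everywhere and
$f<0$ outside $U+M$. Put $\delta:=c/3\in (0,\tfrac13)$ and $R:=|p|+1$.

By the minimality of $W$, the kernel of each $\xi\in\Xi$ contains only finitely many
points of $E_p$. Infinitely many points of $W\cap E_p$ therefore lie in none of these
kernels. As $L$ is discrete, we can take such a point $s$ so long that
\begin{equation}\label{eq:long}
2R|s|+2R^2<\delta |s|^2 .
\end{equation}
Each $\xi(s)$ is a nonzero integer, and hence
\[
\int_0^1 f(ts)\,dt=c=3\delta .
\]
The intervals $[0,\delta]$ and $[1-\delta,1]$ together contribute at most $2\delta$ to this
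integral. So $f(ts)>0$ for some $t\in[\delta,1-\delta]$, which forces $ts-u\in M$
for some $u\in U$. Now put
\[
a:=(p-u)+ts,\qquad b:=u+(1-t)s .
\]
Both lie in $L$, because $ts-u$ does. Both lie in $C$, because each is a sum of two
elements of $C$. Their sum is $p+s$. Finally, we have
$t^2+(1-t)^2\le\max\{t,1-t\}\le 1-\delta$, and so by \eqref{eq:long},
\begin{align*}
|a|^2+|b|^2&\le \big(R+t|s|\big)^2+\big(R+(1-t)|s|\big)^2\\
&\le (1-\delta)|s|^2+2R|s|+2R^2<|s|^2 .
\end{align*}
This contradicts $s\in E_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $C$ is open, we have $C+\bar C\subset C$, and so nondegeneracy gives
$\bar C\cap(-\bar C)=\{0\}$. The origin is therefore not a convex combination of unit
vectors of $\bar C$. Separating it from these vectors, we get a linear form $\ell$ with
$\ell(y)\ge |y|$ for all $y\in C$. Choose $r$ such that $\ell\le r$ on $B$. Then
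$P:=\{p\in C\cap L : \ell(p)\le r\}$ is finite, and by Lemma \ref{lemma:exchange} so is
\[
E:=P\cup\bigcup_{p\in P}E_p .
\]

Let $x\in [C\cap L]\cap B$; we must show that $x\in [E]$. Take $N$ so large that $x$
lies in the convex hull of the finite set $S:=\{s\in C\cap L : |s|\le N\}$. The systems
of weights $\lambda_s\ge 0$ $(s\in S)$ with $\sum_s\lambda_s=1$ and
$\sum_s\lambda_s s=x$ form a nonempty compact set. Choose one for which
$\sum_s\lambda_s|s|^2$ is least.

As $\ell(x)\le r$, we have $\lambda_p>0$ for some $p\in P\cap S$. Suppose that also
$\lambda_s>0$ for some $s\in S$ not in $E$. Then $s\ne p$ and $s\notin E_p$, so there exist
$a,b\in C\cap L$ satisfying \eqref{eq:exchange}. They are shorter than $s$ and hence belong
to $S$. Subtract $\eps:=\min\{\lambda_p,\lambda_s\}$ from the weights of $p$ and of $s$, and then
add $\eps$ to the weight of $a$ and $\eps$ to the weight of $b$. By \eqref{eq:exchange} the
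result is again a convex combination equal to $x$, but with a smaller value of
$\sum_s\lambda_s|s|^2$. This is impossible, and so $x\in[E]$.

The remaining assertions follow if we take for $B$ a bounded (rational) polyhedron or a
closed ball, for $[E]$ is a rational polyhedron.
\end{proof}

\begin{remark}
In the lemma, openness of $C$ serves to make $U$ open and nonempty. Nondegeneracy is used only to
make $P$ finite. The theorem needs both hypotheses, as we see already for
$L=\ZZ^2$. For the closed cone $0\le y\le\sqrt2\,x$, the point $(1,\sqrt2)$ lies in the closure of
the hull of the lattice points, but not in the hull itself. The same is true of the origin
for the open half plane $y<\sqrt2\,x$, because $\sqrt2\,x-y$ takes arbitrarily small
positive values at lattice points with either sign of $x$.
\end{remark}

\section{The Chv\'atal--Gomory Closure}\label{section:cg}

Since the exchange \eqref{eq:exchange} takes place within the lattice, it also gives
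information that is not visible in the convex hull.

\begin{corollary}\label{cor:semigroup}
Let $C\subset V$ be an open convex cone and $p\in C\cap L$. Then the semigroup generated
by the vectors $s-p$ with $s\in C\cap L$ is already generated by the finitely many for which $s\in E_p$.
\end{corollary}

\begin{proof}
If $s\notin E_p$, then $s-p=(a-p)+(b-p)$ with $a,b\in C\cap L$ both shorter than $s$.
Only finitely many lattice points are shorter than a given one, so induction on $|s|$ applies.
\end{proof}

Let $K\subset\RR^n$ be a nonempty compact convex set. Its \emph{Chv\'atal--Gomory closure}
$K'$ is the set of $x\in\RR^n$ that satisfy $\xi(x)\le\lfloor\max_K\xi\rfloor$ for every
linear form $\xi$ with integer coefficients. Schrijver asked whether $K'$ is a polytope
when $K$ is an irrational polytope. This was settled by Dunkel and Schulz
\cite{dunkelschulz} and, independently and for all $K$, by Dadush, Dey and Vielma
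\cite{ddv}. Braun and Pokutta \cite{braunpokutta} later gave a shorter proof by induction over the
faces of $K$, and Zhu \cite{zhu} gave one based on the extreme rays of the cone spanned by the
inequalities. The result is also a direct consequence of Corollary \ref{cor:semigroup}.

\begin{corollary}[Dadush--Dey--Vielma]
The set $K'$ is a bounded rational polyhedron, and finitely many of the inequalities
$\xi\le\lfloor\max_K\xi\rfloor$ suffice to define it.
\end{corollary}

\begin{proof}
Take for $V$ the space of affine-linear functions on $\RR^n$, for $L$ the lattice of those with
integer coefficients, for $C$ the open convex cone of those that are positive on $K$, and for
$p$ the constant function $1$. The functions $s-p$ with $s\in C\cap L$ are then the $m-\xi$,
where $\xi$ is an integral linear form and $m$ is an integer with $m+1>\max_K\xi$, that is,
with $m\ge\lfloor\max_K\xi\rfloor$. So $K'$ is the locus where all of these are nonnegative.
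By Corollary \ref{cor:semigroup} it is enough to impose this for $s\in E_p$, which involves only
finitely many $\xi$. Taking for $\xi$ the coordinates and their negatives shows that $K'$ is bounded.
\end{proof}

\end{document}
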